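\documentclass[a4paper,UKenglish,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\nolinenumbers
\hideLIPIcs

\title{Dynamic Aligned Quadtrees from One Invariant}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Quadtrees, Real-RAM, dynamic data structures}

\theoremstyle{definition}
\newtheorem{invariant}{Invariant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\maketitle

\begin{abstract}
Compressed quadtrees are hard to update on a machine that cannot round.
De Berg, Conradi, van der Hoog and Rotenberg recently introduced the aligned quadtree and proved that a Real-RAM can maintain one with linear size, logarithmic worst-case update time and the quadtree packing property.
We give a simpler proof of their theorem.
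We cut a box along all four sides of an inner box at once, which lets a single transitive relation between boxes describe the whole tree.
An insertion then grows a box at most twice, a deletion splices out one node, and packing is the usual area argument for fat boxes.
The proof needs no global rebuilding.
It also covers every fixed dimension, with or without a bounding box.
\end{abstract}

\subparagraph{AI statement.}
This paper was written by an AI system. Its proofs have not been independently checked.

\section{Introduction}

Many dynamic geometric algorithms keep their input in a compressed quadtree.
They rely on three things: the tree has linear size, it can be updated quickly, and only a few large disjoint cells can meet a small disk.
For arbitrary real coordinates, it is not obvious how to have all three.
De Berg, Conradi, van der Hoog and Rotenberg~\cite{BCHR} survey this difficulty and resolve it with a new structure, the \emph{aligned quadtree}.
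This paper gives a simpler proof of their main theorem.

\subparagraph{The Real-RAM.}
Our model is the Real-RAM of Preparata and Shamos~\cite{PS}, which computes with real numbers and compares them at unit cost.
It has no floor function and cannot inspect the bits of a real.
All our algorithms are deterministic, and all time bounds are worst-case.

\subparagraph{Quadtrees.}
The main step of an insertion is the following.
A region $R$ contains an existing cell $A$, and a new point $p$ arrives in $R\setminus A$.
We must separate $p$ from $A$ without changing the subtree below $A$.
We must also avoid thin regions, both now and at later insertions.
Three lines of earlier work are closest to ours.
\begin{enumerate}
\item \emph{Sticky boxes.}
The BBD-tree of Arya, Mount, Netanyahu, Silverman and Wu~\cite{AMNSW} uses boxes of bounded aspect ratio.
Its inner boxes are \emph{sticky}: each side either lies on the outer box or is far from it.
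We borrow this idea, its name, and its use for packing, with a different threshold.
De, Singh and T\'oth~\cite{DST} cut the cells of a static BBD-tree along the sides of the inner box in order to choose hitting sets.

\item \emph{Dynamic box hierarchies.}
Schwarz, Smid and Snoeyink~\cite{SSS} maintain a binary hierarchy of boxes under insertions using algebraic operations only.
Bespamyatnikh~\cite{Bes} maintains a fair-split tree under insertions and deletions, and uses it to update a closest pair in $O(\log n)$ time.
These trees are not aligned quadtrees, but the idea of locally updating nested boxes without rounding goes back at least to them.

\item \emph{Aligned quadtrees.}
The proof in~\cite[Section~3]{BCHR} maintains two invariants, one for midlines and one for compressed links.
An insertion constructs a single square that must respect both.
Each of its two midlines has its own case distinction, and its size is repaired in up to four rounds.
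Deletions use global rebuilding~\cite{Ove}, with a second tree built in the background.
The invariants permit arbitrarily thin ranges, so the packing proof goes back to a suitable ancestor in each coordinate.
From that proof we keep the snapping of sides to a nearby boundary, the distinction between a near and a far new point, the final area count, and the use of top trees for point location.
\end{enumerate}

\subparagraph{Contribution.}
We prove the main theorem of~\cite{BCHR} with the same definitions and the same asymptotic bounds (Theorem~\ref{thm:main}).
The simplification comes from making four cuts at once.

Suppose that a square $A$ has distance exactly $|A|/12$ to each side of $R$, where $|A|$ is its side length.
Cutting $R$ along one side of $A$ leaves a strip with aspect ratio greater than $12$, so the constant gets worse.
Cutting along all four sides gives a $3\times3$ grid in which no tile is longer than $|A|$.
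Every tile is then sticky with the \emph{same} constant as $A$.
We can therefore ask that every box be sticky in the box above it, and this is our only geometric invariant.

Insertion now needs one operation, which moves each side of a box once and independently of the other sides (Lemmas~\ref{lem:grow} and~\ref{lem:separate}).
Stickiness is transitive, so deletion is a local splice.
A fixed pattern of quadtree nodes represents each grid, and the resulting ranges are wide enough to count by area.
The same proof gives both extensions in~\cite[Section~4]{BCHR}.
The price is a larger constant in the size: we use up to $50$ nodes per point, where an insertion in~\cite{BCHR} creates five.
The only result we use without proof is the existence of top trees~\cite{AHLT}.

\subparagraph{Organisation and preliminaries.}
Section~\ref{sec:tree} treats a set $P$ of $n$ points in a fixed square $B\subset\R^2$, and Section~\ref{sec:extensions} removes the restrictions to the plane and to $B$.
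Appendix~\ref{app:location} contains the standard search procedure.

A \emph{box} is a product of non-empty half-open intervals $[a,b)$, whose lengths are its \emph{widths}.
Squares are boxes.
An \emph{object} is a box or a single point.
A point has widths zero, and its four sides lie on the axis-parallel lines through it.
We write $|A|$ for the largest width of an object $A$, and $\dist(p,A)=\inf_{a\in A}\|p-a\|_\infty$.
If $A$ lies in a box $R$, then each side of $A$ has a \emph{gap} in $R$: its distance to the corresponding side of $R$.

\section{An aligned quadtree from grids}\label{sec:tree}

We first recall the two definitions from~\cite{BCHR} that the theorem refers to.

\begin{definition}[Aligned quadtree]\label{def:aligned}
An \emph{aligned quadtree} over $B$ is a rooted tree of pairs $(C,R)$.
The \emph{cell} $C$ is a square, and the \emph{range} $R\subseteq C$ is a box or empty.
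The root is $(B,B)$, and there are three kinds of node.
\begin{itemize}
\item A \emph{leaf} holds either nothing or one point of $R$.
\item A \emph{regular node} has the child $(Q,R\cap Q)$ for each of the four quadrants $Q$ of $C$. Children whose range is empty must be leaves.
\item A \emph{compressed node} has a \emph{compressed link} to a single child $(C^*,R\cap C^*)$, for some square $C^*$. This child must have a non-empty range and must not be a leaf.
\end{itemize}
The tree \emph{stores} $P$, and is written $T_B(P)$, if its leaves hold exactly the points of $P$, each once.
\end{definition}

The square $C^*$ need not lie in $C$ and may be larger than $C$. Both happen in the construction of~\cite{BCHR} and in ours.

\begin{definition}[Quadtree packing property]\label{def:packing}
Let $D$ be a closed disk of radius $r>0$ and let $\rho>0$.
Call a set $\Pi$ of nodes \emph{$(D,\rho)$-admissible} if the closures of their ranges all meet $D$, none of them is an ancestor of another, and every two of them have a lowest common ancestor $(C,R)$ with $|C|\geq\rho$.
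The \emph{quadtree packing property} holds with constant $M$ if $|\Pi|\leq M(1+r/\rho)^2$ for all $D$, all $\rho$ and all $(D,\rho)$-admissible $\Pi$.
\end{definition}

\subparagraph{Point location.}
Call a rooted tree \emph{nested} if each node carries a box or the empty set, and the children of each node carry disjoint subsets of its set.
To \emph{locate} a point of the root's box is to find the deepest node whose box contains it.
An aligned quadtree is nested with respect to its ranges.
The following fact is known~\cite{LSS,BCHR}; we include a proof.

\begin{lemma}[Appendix~\ref{app:location}]\label{lem:locate}
A nested tree with $N$ nodes and bounded degree has a search structure of size $O(N)$ that locates a point in $O(\log N)$ time.
Adding or removing an edge takes $O(\log N)$ time.
\end{lemma}

\subsection{Properties of our tree}

We perform updates in a tree of boxes, from which Section~\ref{sec:carve} reads off the quadtree.

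\begin{definition}[Sticky]\label{def:sticky}
An object $A$ is \emph{sticky} in a box $R$, written $A\preceq R$, if $A\subseteq R$ and all widths of $A$ and all non-zero gaps of $A$ in $R$ are at least $|A|/12$.
A box $R$ is \emph{fat} if its widths are at least $|R|/12$.
\end{definition}

Thus a sticky box is fat, and a point is sticky in every box that contains it.
For boxes $K\subseteq F$, the lines through the sides of $K$ cut $F$ into at most nine boxes, the \emph{tiles} of $(K,F)$.
One tile is $K$ itself.
The widths of the tiles are the widths of $K$ and its non-zero gaps in $F$.

\begin{definition}[Grid]
A \emph{grid} is a pair of boxes $(K,F)$ such that $K\preceq F$ and all gaps of $K$ in $F$ are at most $|K|$.
We call $K$ its \emph{core} and $F$ its \emph{frame}.
\end{definition}

\begin{lemma}\label{lem:basic}
(i) If $A\preceq R$ and $R\preceq R'$, then $A\preceq R'$.
(ii) Every tile of a grid is sticky in the frame.
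\end{lemma}

\begin{proof}
(i) A gap of $A$ in $R'$ is a gap of $A$ in $R$ plus a gap of $R$ in $R'$.
Since $|R|\geq|A|$, each term is zero or at least $|A|/12$.

(ii) In a grid $(K,F)$, all tile widths lie between $|K|/12$ and $|K|$.
A tile $S$ therefore has $|S|\leq|K|$, and all tile widths are at least $|S|/12$.
Each non-zero gap of $S$ in $F$ is a sum of tile widths.
\end{proof}

\begin{definition}[Grid tree]\label{def:gridtree}
In a \emph{grid tree} for $P$, each node $v$ has a box $R_v$, and the root has the box $B$.
\begin{itemize}
\item A \emph{leaf} $v$ holds at most one point, which lies in $R_v$. The leaves hold exactly the points of $P$.
\item An \emph{internal node} $v$ holds a grid $(K_v,F_v)$ with $F_v\subseteq R_v$. It has one child per tile, with that tile as its box. At least two children are \emph{occupied}, meaning that their subtrees hold a point.
\end{itemize}
\end{definition}

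\begin{invariant}[Sticky frames]\label{inv}
Every internal node $v$ satisfies $F_v\preceq R_v$.
\end{invariant}

A grid tree is nested.
Since every internal node has two occupied children, there are at most $n$ internal nodes, and every unoccupied node is a leaf.
Every box $R_v$ is fat, because it is the square $B$ or a tile of a grid.
For $P=\emptyset$, the tree is a single leaf.

The \emph{content} $A_v$ of an occupied node $v$ is its point if $v$ is a leaf, and its frame otherwise.
In both cases $A_v\preceq R_v$.
To \emph{move} the content of $v$ to a node $w$, we hand $w$ the point of $v$, or the grid and the children of $v$.
This takes constant time and changes no box.
The invariant holds at $w$ afterwards provided that $A_v\preceq R_w$.

The rest of this section derives the following theorem from Invariant~\ref{inv}.

\begin{theorem}[Main theorem, {\cite[Theorem~3.5]{BCHR}}]\label{thm:main}
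Let $P\subset B$ change by insertions and deletions, and let $n$ be its current size.
A Real-RAM can maintain, in $O(\log n)$ worst-case time per update, an aligned quadtree $T_B(P)$ that has $O(n)$ nodes and the quadtree packing property.
\end{theorem}

\subsection{Inserting a point}

Let $A$ be an object in a box $R$, and let $t>0$.
We \emph{grow} $A$ to $A^t$ by applying this rule to each side:
\begin{quote}
If its gap in $R$ is less than $t$, move the side onto the corresponding side of $R$.
Otherwise, move it outwards by $2t/3$.
\end{quote}
Then $A^t$ is a box with $A\subseteq A^t\subseteq R$.
This includes the case that $A$ is a point: its top and right gaps are positive, so those two sides do move.

\begin{lemma}[Growing]\label{lem:grow}
Let $R$ be fat, let $A\preceq R$, and let $t>0$ satisfy $t\geq|A|/2$.
Then $A\preceq A^t\preceq R$, and all gaps of $A$ in $A^t$ are less than $t$.
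\end{lemma}

\begin{proof}
A gap of $A$ in $A^t$ is either a gap of $A$ in $R$ that is less than $t$, or equals $2t/3\geq|A|/3$.
This gives $A\preceq A^t$ and the bound on the gaps.

It follows that $|A^t|\leq|A|+2t\leq4t$, so $t/3\geq|A^t|/12$.
Each non-zero gap of $A^t$ in $R$ is at least $t-2t/3=t/3$.
Each width of $A^t$ is at least $2t/3$, unless both sides in that coordinate moved onto $R$.
In that case it is a width of $R$, and so at least $|R|/12\geq|A^t|/12$.
Hence $A^t\preceq R$.
\end{proof}

\begin{lemma}[Separating grid]\label{lem:separate}
Let $R$ be fat, let $A\preceq R$, and let $p\in R\setminus A$.
In $O(1)$ time we can find a grid $(K,F)$ with $A\preceq K$, $F\preceq R$ and $p\in F\setminus K$.
\end{lemma}

\begin{proof}
Let $g=\dist(p,A)$.
Growing inside $R$ as in Figure~\ref{fig:grid}, we set
\[
K=\begin{cases}A&\text{if }g<|A|/2,\\ A^g&\text{otherwise,}\end{cases}
\qquad\qquad F=K^{|K|}.
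\]

\subparagraph*{The core.}
We claim that $K$ is a box with $A\preceq K\preceq R$, $p\notin K$ and $\dist(p,K)\leq|K|/2$.
This is immediate if $g<|A|/2$.
Otherwise $g>0$, as $A$ is either a box or a point other than $p$, and Lemma~\ref{lem:grow} gives $A\preceq K\preceq R$.
The point $p\in R$ lies at distance $g$ beyond some side of $A$.
That side has gap at least $g$, so it moves by exactly $2g/3$.
Hence $p\notin K$ and $|K|\geq2g/3$.
Every side moves by $2g/3$ or reaches the boundary of $R$, so $\dist(p,K)\leq g/3\leq|K|/2$.

\subparagraph*{The frame.}
By Lemma~\ref{lem:grow} applied to $K$, the pair $(K,F)$ is a grid and $F\preceq R$.
Every side of $K$ moves by $2|K|/3>\dist(p,K)$ or reaches the boundary of $R$, so $p\in F$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.32,font=\small]
\begin{scope}
\draw (0,0) rectangle (12,9); \node at (11.2,8.2) {$R$};
\fill[blue!70!black] (3.4,1) rectangle (4.2,1.8); \node at (3.8,2.6) {$A$};
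\fill (7.2,1.4) circle (0.15); \node at (7.9,1.4) {$p$};
\draw[<->] (4.3,1.4) -- (7,1.4) node[midway,above] {$g$};
\node at (6,-1.2) {(a)};
\end{scope}
\begin{scope}[shift={(14,0)}]
\filldraw[fill=blue!12,draw=blue!70!black] (1.4,0) rectangle (6.2,3.8);
\draw (0,0) rectangle (12,9); \node at (2.3,3) {$K$};
\fill[blue!70!black] (3.4,1) rectangle (4.2,1.8);
\fill (7.2,1.4) circle (0.15); \node at (7.9,1.4) {$p$};
\node at (6,-1.2) {(b)};
\end{scope}
\begin{scope}[shift={(28,0)}]
\filldraw[fill=orange!15,draw=orange!80!black] (0,0) rectangle (9.4,7);
\fill[blue!12] (1.4,0) rectangle (6.2,3.8);
\draw[dashed] (1.4,0)--(1.4,7) (6.2,0)--(6.2,7) (0,3.8)--(9.4,3.8);
\draw (0,0) rectangle (12,9); \node at (2.3,3) {$K$}; \node at (10.1,6.4) {$F$};
\fill[blue!70!black] (3.4,1) rectangle (4.2,1.8);
\fill (7.2,1.4) circle (0.15); \node at (7.9,1.4) {$p$};
\node at (6,-1.2) {(c)};
\end{scope}
\end{tikzpicture}
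\caption{(a) A new point far from $A$. (b) The first growth stops short of $p$. (c) The second growth passes $p$. This grid has six tiles, since its bottom gap is zero.}
\label{fig:grid}
\end{figure}

To insert $p\in B\setminus P$, we locate it in the grid tree and obtain a node $v$.
If $v$ is unoccupied, we put $p$ there.
Otherwise $p\in R_v\setminus A_v$, because $p$ is new and every frame is covered by its tiles.
We apply Lemma~\ref{lem:separate} to $R_v$, $A_v$ and $p$, and create one node for each tile of the resulting grid $(K,F)$.
We move the content of $v$ to the node with box $K$, and put $p$ in the node whose tile contains it.
Then we give $v$ the grid $(K,F)$, with the new nodes as its children.

Since $p\in F\setminus K$, two children of $v$ are occupied.
The old content is sticky in $K$ and the new frame is sticky in $R_v$, so Invariant~\ref{inv} is preserved.

\subsection{Deleting a point}

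To delete $p\in P$, we locate its leaf and remove $p$ from it.
We are done if this leaf is the root, or if its parent $v$ still has two occupied children.
Otherwise, $v$ has exactly one occupied child $w$, and its other children are empty leaves.
We take the grid and the children away from $v$, move the content of $w$ to $v$, and discard the former children.
By Lemma~\ref{lem:basic}(ii), the discarded frame $F_v$ satisfies
\[
A_w\preceq R_w\preceq F_v\preceq R_v .
\]
Lemma~\ref{lem:basic}(i) gives $A_w\preceq R_v$, so Invariant~\ref{inv} is preserved.
The node $v$ stays occupied, so nothing changes above it.

Each update consists of one point location and changes to $O(1)$ nodes and edges.
With Lemma~\ref{lem:locate}, we have shown the following.

\begin{theorem}[Dynamic maintenance]\label{thm:dynamic}
A grid tree for $P$ that satisfies Invariant~\ref{inv} can be maintained in $O(n)$ space and $O(\log n)$ time per update.
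Each update changes $O(1)$ of its nodes and edges.
\end{theorem}

\subsection{From grids to quadrants}\label{sec:carve}

The four lines through the sides of a box are the midlines of two squares centred at opposite corners.
We use this to express tiles as quadtree ranges.

Let $u$ be a quadtree leaf with range $R$ that holds no point, and let $X\preceq R$ be a box.
Let $W^-$ and $W^+$ be the squares of side length $4|X|$ centred at the bottom-left and top-right corners of $X$.
To \emph{carve $X$ at $u$}, we give $u$ a compressed link to a regular node with cell $W^-$.
Each child of that node with a non-empty range then gets a compressed link to a regular node with cell $W^+$.
This adds at most $1+4+4+16=25$ nodes.

\begin{lemma}[Carving]\label{lem:carve}
The nodes created by carving obey Definition~\ref{def:aligned}.
The non-empty ranges of the new leaves are the tiles of $(X,U)$ for a box $U$ with $X\subseteq U\subseteq R$, and $U=R$ if $(X,R)$ is a grid.
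Every new non-empty range has widths at least $|X|/12$.
\end{lemma}

\begin{proof}
Let $U=R\cap W^-\cap W^+$.
Both squares reach at least $|X|$ beyond each side of $X$.
So $U=R$ if $(X,R)$ is a grid.
In general, each gap of $X$ in $U$ equals its gap in $R$ or is at least $|X|$, and hence $X\preceq U$.
The non-empty ranges of the new leaves arise by cutting $U$ along the four midlines.
They are thus the tiles of $(X,U)$, whose widths are at least $|X|/12$.

Consider a child of the first regular node whose range is non-empty.
The centre of $W^-$ is a corner of this range and lies in the interior of $W^+$.
So the range meets $W^+$, and the compressed link below it is valid.
In particular, every new non-empty range contains a tile.
\end{proof}

We build $T_B(P)$ from the grid tree, from the top down.
Each node $v$ gets a counterpart $\hat v$ with range $R_v$, starting with $(B,B)$ for the root.
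If $v$ is a leaf, then $\hat v$ is a leaf and holds the point of $v$, if any.
If $v$ is internal, we carve $F_v$ at $\hat v$, which Invariant~\ref{inv} allows.
We then carve $K_v$ at the new leaf with range $F_v$.
This second carving yields one leaf for each tile of $(K_v,F_v)$, and these become the counterparts of the children of $v$.
All remaining leaves hold no point.

Call the at most $50$ nodes created by these two carvings the \emph{block} of $v$.
Its cells and ranges depend only on $R_v$, $K_v$ and $F_v$, and it hangs from $\hat v$ by a single link.
After an update, we rebuild the blocks of the $O(1)$ changed nodes, and reattach the $O(1)$ points and unchanged blocks directly below them.
Thus $T_B(P)$ is an aligned quadtree that stores $P$, has at most $50n+1$ nodes, and costs $O(1)$ extra time per update.

\subsection{Quadtree packing}

\begin{lemma}[Quadtree packing]\label{lem:packing}
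The tree $T_B(P)$ has the quadtree packing property with $M=48^2\pi$.
\end{lemma}

\begin{proof}
Every regular node $(C,R)$ comes from carving a box $X$ with $|C|=4|X|$.
By Lemma~\ref{lem:carve}, the non-empty ranges of its children have widths at least $|C|/48$.

Let $\Pi$ be $(D,\rho)$-admissible, where $D$ has radius $r$.
We may assume $|\Pi|\geq2$.
For $u\in\Pi$, let $u'$ be the highest ancestor of $u$, possibly $u$ itself, whose subtree contains no other node of $\Pi$.
The parent of $u'$ is the lowest common ancestor of $u$ and another node of $\Pi$.
It is therefore regular, with a cell of side length at least $\rho$.
The range of $u'$ contains that of $u$, so its closure meets $D$ and its widths are at least $m=\rho/48$.
Hence this range contains a square of side length $m$ whose closure meets $D$.

The nodes $u'$ have disjoint subtrees, so their ranges and these squares are disjoint.
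The squares lie within Euclidean distance $r+\sqrt2\,m$ of the centre of $D$.
Comparing areas gives
\[
|\Pi|\leq\pi\left(\frac{48r}{\rho}+\sqrt2\right)^2\leq48^2\pi\left(1+\frac r\rho\right)^2.\qedhere
\]
\end{proof}

Theorem~\ref{thm:dynamic} and Section~\ref{sec:carve} give the size and the update time, and Lemma~\ref{lem:packing} gives the packing property.
This completes the proof of Theorem~\ref{thm:main}.

\section{Extensions}\label{sec:extensions}

In $\R^d$, cells are cubes and a regular node has $2^d$ children.
The packing property is stated for balls, with the bound $M_d(1+r/\rho)^d$.
We recover both extensions of~\cite[Section~4]{BCHR} without a new construction.

\begin{theorem}[Fixed dimension]\label{thm:dimension}
For every fixed $d$, Theorem~\ref{thm:main} holds for a cube $B\subset\R^d$.
Moreover, a point can be located in $T_B(P)$ in $O(\log n)$ time.
\end{theorem}

\begin{proof}
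The arguments about widths and gaps treat one coordinate at a time, so they hold with the same constants.
Only the counts change.
A grid has at most $3^d$ tiles.
Carving uses the coordinatewise smallest and largest corners of $X$ and adds at most $(1+2^d)^2$ nodes.
Comparing volumes in Lemma~\ref{lem:packing} gives $|\Pi|\leq\omega_d(48r/\rho+\sqrt d)^d$, where $\omega_d$ is the volume of the unit ball.
An update changes $O(1)$ nodes and edges of $T_B(P)$, so we can also maintain the structure of Lemma~\ref{lem:locate} on $T_B(P)$ itself.
\end{proof}

\begin{theorem}[No fixed bounding box]
Theorem~\ref{thm:dimension} also holds for points anywhere in $\R^d$, if the algorithm may change the root cube.
\end{theorem}

\begin{proof}
We give the root of the grid tree the box $\R^d$, in which all gaps are infinite.
Lemma~\ref{lem:grow} uses that $R$ is fat only when two opposite sides move onto $R$, which does not happen for $R=\R^d$.
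So the updates work as before.
If $n\geq2$, we omit the counterpart of the root.
Its only child has the form $(W^-,W^-)$ and serves as the root of the quadtree.
If $n\leq1$, the quadtree is a single leaf whose cell is any cube containing $P$.
\end{proof}

\appendix
\section{Point location with top trees}\label{app:location}

A \emph{top tree} over a tree $T$ is a binary tree whose nodes are connected subgraphs of $T$, called \emph{clusters}.
Its leaves are the edges of $T$, and its root is $T$.
Every non-leaf cluster is the union of its two children, which share exactly one vertex.

\begin{theorem}[{\cite[Theorem~2.1]{AHLT}}]\label{thm:top}
For a forest of size $N$, top trees of height $O(\log N)$ can be maintained in $O(N)$ space.
Adding or removing an edge takes $O(\log N)$ worst-case time.
It dismantles $O(\log N)$ clusters from the top down, and then forms $O(\log N)$ clusters from the bottom up.
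\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:locate}]
We keep a top tree over the nested tree.
During an update we remove edges before adding any, so the forest is always rooted.
Each cluster stores its \emph{top edges}: its $O(1)$ edges at its highest vertex.
Let a cluster $Z$ have children $Z_1$ and $Z_2$ with common vertex $x$.
At most one of them contains the edge from $x$ to its parent, so we may assume that $x$ is the highest vertex of $Z_2$.
The top edges of $Z$ are those of $Z_1$, together with those of $Z_2$ if $x$ is also highest in $Z_1$.
We compute them in $O(1)$ time when $Z$ is formed, so Theorem~\ref{thm:top} gives the space and update bounds.

The nodes whose boxes contain a query point $q$ form a path that starts at the root.
An edge is on this path exactly when the box of its lower endpoint contains $q$.
If no edge at the root is on the path, we return the root.
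Otherwise, we descend the top tree to the last edge $e$ of the path and return its lower endpoint.

Suppose that $e$ lies in $Z$, with $Z_1$, $Z_2$ and $x$ as above.
If $e$ lies in $Z_2$, then the path uses a top edge of $Z_2$.
Conversely, if the path uses a top edge $f$ of $Z_2$, then $e$ equals $f$ or lies below it.
No such edge is in $Z_1$, which is connected and contains $x$ but not $f$.
Testing the top edges of $Z_2$ therefore tells us in $O(1)$ time which child contains $e$, and the descent takes $O(\log N)$ time.
\end{proof}

\end{document}
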